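\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calE}{\mathcal{E}}
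\newcommand{\calA}{\mathcal{A}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\barT}{\overline{T}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\chari}{char}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}

\title[Modular symbols and Kato's main conjecture]{Modular symbols modulo $p$ and Kato's main conjecture for $p$-ordinary modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a newform of even weight on $\Gamma_0(N)$ which is ordinary and residually absolutely irreducible at a prime $p\geq5$ not dividing $N$. We give a short proof of R.~Xu's theorem on Kato's cyclotomic main conjecture for $f$. The starting point is again the pair of divisibilities due to Kato and to Wan, which are normalized by different periods. Burungale--Castella--Skinner and Xu get around this mismatch with two-variable zeta elements and Hsieh's theorem on anticyclotomic $\mu$-invariants. We compare the periods directly. To do so we show, using modular symbols, that the $p$-adic $L$-functions of finitely many such newforms all become units after twisting by a single Dirichlet character of $3$-power conductor. The integral equality is obtained under exactly Xu's hypotheses. For the equality with $p$ inverted we leave out residual representations induced from $\QQ(\sqrt{-p})$, a case which Xu's statement includes but Xu's proof does not cover.
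\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Fix a prime $p\geq5$ and a newform $f\in S_k(\Gamma_0(N))$ of weight $k=2r\geq2$, with $p\nmid N$, which is ordinary with respect to a chosen embedding $\overline{\QQ}\hookrightarrow\overline{\QQ}_p$. Let $\calO$ be the integer ring of a finite extension of $\QQ_p$ containing the coefficients of $f$, with uniformizer $\varpi$ and residue field $\FF$. We write $\Gamma$ for the Galois group of the cyclotomic $\ZZ_p$-extension $\QQ_\infty/\QQ$, and $\Lambda=\calO[\![\Gamma]\!]$.

Let $T$ be a stable lattice in the $p$-adic Galois representation of $f$, normalized so that its determinant is the $(k-1)$-st power of the cyclotomic character, and put $\barT=T/\varpi T$. As in \cite[Section 4.1]{Xu}, all objects are taken on the branch that contains the central critical value. This means that $T$ is twisted by $\eta=\omega^{1-r}$, where $\omega$ is the Teichm\"uller character. The algebraic side of the main conjecture is the dual ordinary Selmer group $X_{\ord}(f/\QQ_\infty)$. The analytic side is the $p$-adic $L$-function $\calL_p(f/\QQ)\in\Lambda$ of \cite{MTT} and \cite[Section 16]{Kato}, formed with the canonical period. Both are recalled in Section \ref{sec:setup}.

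Skinner and Urban \cite{SU} proved the main conjecture in many cases where $\barT$ is ramified at a prime exactly dividing $N$. This ramification hypothesis was removed by Burungale--Castella--Skinner \cite{BCS} in weight two and by Xu \cite{Xu} in all even weights. The purpose of this article is to give a simpler proof of the resulting theorem.

\begin{maintheorem}[Kato's main conjecture]\label{main:A}
Let $f$ and $p$ be as above, and suppose that $\barT$ is absolutely irreducible.
\begin{enumerate}[label=\rm(\arabic*)]
\item $X_{\ord}(f/\QQ_\infty)$ is a torsion $\Lambda$-module.
\item We have $(\calL_p(f/\QQ))=\chari_\Lambda X_{\ord}(f/\QQ_\infty)$ in $\Lambda[1/\varpi]$, provided that
\begin{equation}\tag{irr}\label{eq:irr}
\text{$\barT$ remains absolutely irreducible over $\QQ(\mu_p)$.}
\end{equation}
\item We have $(\calL_p(f/\QQ))=\chari_\Lambda X_{\ord}(f/\QQ_\infty)$ in $\Lambda$, provided that
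\begin{equation}\tag{im}\label{eq:im}
T/(\sigma-1)T\simeq\calO\quad\text{for some }\sigma\in G_{\QQ(\mu_{p^\infty})}.
\end{equation}
\end{enumerate}
\end{maintheorem}

Parts (1) and (3) are as stated in \cite{Xu}. Part (2) is stated there without \eqref{eq:irr}, and we do not prove it when \eqref{eq:irr} fails. The proof in \cite{Xu} does not cover that case either: it requires a real quadratic field $F$ such that $\barT$ is absolutely irreducible over $F(\mu_p)$ (condition (BC6) in Section 5.1.1 there). The sequel \cite[Theorem C]{Xu2} assumes \eqref{eq:irr} for this very purpose. The condition follows from \eqref{eq:im}, and it is automatic unless $p\equiv3\pmod4$, $k\equiv\frac{p+1}{2}\pmod{p-1}$ and $\barT$ is induced from $\QQ(\sqrt{-p})$; see Lemma \ref{lem:irr}.

To explain what is simplified, we recall the two steps of the proofs in \cite{BCS,Xu}. Let $M=FK$ be the compositum of suitable real and imaginary quadratic fields, and let $f^\delta$ run over the twists of $f$ by the four characters $\delta$ of $\Gal(M/\QQ)$.
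\begin{enumerate}
\item \emph{Base change.} Wan's theorem \cite{Wan} for the Hilbert modular form $f_F$ gives a lower bound for the four Selmer groups taken together, and Kato's theorem \cite{Kato} gives an upper bound for each of them. Wan's $p$-adic $L$-function differs from $\prod_\delta\calL_p(f^\delta/\QQ)$ by a ratio $C$ of canonical periods. So the two bounds match only up to a power of $\varpi$, unless $C$ is known to be $p$-integral. This step goes back to Wan, whose integral result assumes a period relation.
\item \emph{Passage to a second main conjecture.} To avoid $C$, one builds a two-variable zeta element over $K$ from the Beilinson--Flach classes of \cite{KLZ} and the CM lattices of \cite{BSTW}. Two explicit reciprocity laws and Poitou--Tate duality then move Wan's divisibility to Greenberg's main conjecture over $K$, where Hsieh's theorem \cite{Hsieh} removes the power of $\varpi$. This step takes up most of \cite{Xu}.
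\end{enumerate}

We keep the first step and discard the second, by proving that $C$ is $p$-integral. Wan's $p$-adic $L$-function stays integral, with the same period, after twisting by a Dirichlet character $\chi$. It is therefore enough to find one $\chi$ for which the four twisted functions $\calL_p(f^\delta,\chi)$ all have $\mu$-invariant zero. This is provided by our second theorem.

\begin{maintheorem}[Simultaneous nonvanishing modulo $p$]\label{main:B}
Consider a finite set of newforms $g$ of weight $k$, trivial nebentype and level prime to $p$, each ordinary and residually absolutely irreducible at $p$. There is an infinite arithmetic progression $\calA$ of positive integers with the following property. If $n\in\calA$ and $\chi$ is an even Dirichlet character of conductor $3^n$, then $\calL_p(g,\chi)$ is a unit of $\calO[\chi][\![\Gamma]\!]$ for every $g$ in the set.
\end{maintheorem}

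The proof is given in full in Section \ref{sec:symbols}. Besides the formal properties of modular symbols, it uses only the theorems of Dirichlet and Chebotarev and classical results on congruence subgroups of $\SL_2(\ZZ[1/\ell])$. The value of a mod $p$ modular symbol at $t/3^n$ is eventually periodic in $n$, so one nonzero value gives a whole progression of them. The main point is that such a progression can be found inside any given one, which lets us treat the forms one after another. We use the prime $3$ because $\ZZ_3^\times/\{\pm1\}$ is torsion-free.

Several of the ideas have earlier sources. Tilouine and Urban \cite{TU} deduced a period relation for quadratic base change from nonvanishing modulo $p$. They use anticyclotomic twists and the Cornut--Vatsal theorem, and so need a local hypothesis on $\barT$. For a single form, nonvanishing modulo $p$ of Dirichlet twists is due to Ash and Stevens \cite{AS}, and to Kim and Sun \cite{KS} for twists of prime-power conductor. Isolating a short sum by taking a trace is a device of Washington \cite{Was}. The use of Dirichlet's theorem in Proposition \ref{prop:key} is modelled on arguments from the congruence subgroup problem \cite{Serre,Vas}.

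We end with three remarks.

(1) The branch $\eta=\omega^{1-r}$ matters only in Wan's divisibility, Theorem \ref{thm:Wan}(2). Everything else, including Theorem \ref{main:B}, is valid for any power $\eta$ of $\omega$.

(2) Under \eqref{eq:im} the proof shows that $C$ is a $p$-adic unit. This is a period relation of the kind assumed by Wan; compare the remarks following \cite[Theorem 1.1.2]{BCS}.

(3) Our lower bound for Selmer groups, Proposition \ref{prop:lower}, does not use \eqref{eq:im}. It can therefore also be combined with the Euler system bound of \cite{Xu2}, which needs no big image hypothesis.

\section{Setup}\label{sec:setup}

\subsection{Iwasawa algebras}
We extend the chosen embedding to an isomorphism $\CC\simeq\overline{\QQ}_p$. Let $v$ be the valuation with $v(p)=1$, and write $a\sim b$ if $v(a)=v(b)$. Theorem \ref{main:A} is insensitive to enlarging $\calO$, which we do freely. In particular, we assume that $\mu_3\subset\calO$.

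Write the cyclotomic character as $\epsilon=\omega\langle\epsilon\rangle$, and use it to view characters of $\Gamma$ as characters of $\ZZ_p^\times$. Let $\Psi\colon G_\QQ\to\Gamma\subset\Lambda^\times$ be the tautological character. For a nonzero $G\in\Lambda\simeq\calO[\![X]\!]$, let $\mu(G)$ be the least valuation of a coefficient and $\lambda(G)$ the Weierstrass degree. By Weierstrass preparation, if $\psi$ is a character of $\Gamma$ of conductor $p^n$ and $n$ is large, then
\begin{equation}\label{eq:mulambda}
v\bigl(G(\psi\langle\epsilon\rangle^{k-2})\bigr)=\mu(G)+\frac{\lambda(G)}{p^{n-2}(p-1)}.
\end{equation}
The invariants of a torsion $\Lambda$-module are those of a generator of its characteristic ideal.

\subsection{Galois representations and Selmer groups}
Call a newform $g=\sum a_nq^n\in S_k(\Gamma_0(N_g))$ \emph{admissible} if $p\nmid N_g$ and $g$ is ordinary and residually absolutely irreducible at $p$. Let $\mathbf1_g$ be the trivial character modulo $N_g$, and let $\alpha$ be the unit root of $X^2-a_pX+p^{k-1}$. Let $T(g)$ be the Galois lattice of $g$, unique up to scaling, on which an arithmetic Frobenius $\Frob_\ell$ at $\ell\nmid pN_g$ has trace $a_\ell$. Over $\QQ_p$ it has an unramified quotient $T(g)^-$ of rank one, on which Frobenius acts by $\alpha$. Put
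\[
A_g=T(g)\otimes_\calO\Lambda^\vee(\eta\Psi^{-1}),\qquad A_g^-=T(g)^-\otimes_\calO\Lambda^\vee(\eta\Psi^{-1}),
\]
where $\vee$ denotes the Pontryagin dual.

Let $\Sigma$ be a finite set of primes containing the divisors of $pN_g$. For a number field $E$ unramified outside $\Sigma$, let $G_{E,\Sigma}$ be the Galois group of its maximal extension unramified outside $\Sigma\cup\{\infty\}$, and set
\begin{equation}\label{eq:selmer}
\Sel^\Sigma(E,A_g)=\ker\Bigl(\rmH^1(G_{E,\Sigma},A_g)\to\bigoplus_{w\mid p}\rmH^1(I_w,A_g^-)\Bigr).
\end{equation}
Put $X^\Sigma(g)=\Sel^\Sigma(\QQ,A_g)^\vee$. The module $X(g)=X_{\ord}(g/\QQ_\infty)$ is the dual of the subgroup of classes that are unramified at every $\ell\neq p$.

For a primitive Dirichlet character $\chi$ and a prime $\ell\neq p$, define
\[
\calE_\ell(g,\chi)=1-a_\ell Y+\mathbf1_g(\ell)\ell^{k-1}Y^2,\qquad Y=\ell^{-1}\bar\chi(\ell)\eta(\ell)\Psi(\Frob_\ell)^{-1},
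\]
and let $\calE^\Sigma(g,\chi)$ be the product of these elements over $\ell\in\Sigma\setminus\{p\}$. Since $\Psi(\Frob_\ell)$ has infinite order, $\mu(\calE^\Sigma(g,\chi))=0$. The dual of $\rmH^1(I_\ell,A_g)^{G_{\QQ_\ell}}$ is torsion with characteristic ideal $(\calE_\ell(g,1))$; see \cite[Proposition 2.4]{GV} or \cite[Section 2.3]{Skinner}. Hence, if $X(g)$ is torsion, then so is $X^\Sigma(g)$, and
\begin{equation}\label{eq:imprimitive}
\chari_\Lambda X^\Sigma(g)\quad\text{divides}\quad\calE^\Sigma(g,1)\chari_\Lambda X(g).
\end{equation}

\subsection{Modular symbols and \texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}
This material is standard; see \cite[Chapter I]{MTT}. Let $g$ be admissible. For $P\in\ZZ[z]$ of degree at most $k-2$ and $x,y\in\PP^1(\QQ)$, put
\[
[P;x,y]=\frac1{\Omega_g}\Bigl(\int_x^yg(z)P(z)\,dz+\eta(-1)\int_{-x}^{-y}g(z)P(-z)\,dz\Bigr).
\]
Here $\Omega_g\in\CC^\times$ is the canonical period of sign $\eta(-1)$. It is determined up to $\calO^\times$ by the requirement that the numbers $[P;x,y]$ lie in $\calO$ and are not all divisible by $\varpi$. Modularity and the Hecke relations give
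\begin{align}
[P;\gamma x,\gamma y]&=[(cz+d)^{k-2}P(\gamma z);x,y]\qquad\text{for }\gamma=\smat abcd\in\Gamma_0(N_g),\label{eq:modular}\\
a_\ell\,[P;x,\infty]&=\sum_{t=0}^{\ell-1}\Bigl[P(\ell z-t);\frac{x+t}\ell,\infty\Bigr]+\mathbf1_g(\ell)\,[\ell^{k-2}P(z/\ell);\ell x,\infty]\label{eq:hecke}
\end{align}
for every prime $\ell$. Define
\[
\phi(x)=[1;x,\infty],\qquad\phi_\alpha(x)=\phi(x)-\alpha^{-1}p^{k-2}\phi(px).
\]
Both functions have period $1$ and parity $\eta(-1)$. From \eqref{eq:hecke} we get
\begin{align}
\sum_{t\bmod p}\phi_\alpha(x+t/p)&=\alpha\,\phi_\alpha(px),\label{eq:Up}\\
\sum_{t\bmod3}\phi_\alpha(x+t/3)&=a_3\,\phi_\alpha(3x)-\mathbf1_g(3)3^{k-2}\phi_\alpha(9x).\label{eq:T3}
\end{align}

Let $\chi$ be an even Dirichlet character of conductor $m$ prime to $p$. By \eqref{eq:Up}, there is an $\calO$-valued measure on $\varprojlim_n(\ZZ/mp^n\ZZ)^\times$ that gives the class of $a$ modulo $mp^n$ the mass $\alpha^{-n}\phi_\alpha(a/mp^n)$ for $n\geq1$. Let $\calL_p(g,\chi)\in\calO[\chi][\![\Gamma]\!]$ be the element whose value at a character $\kappa$ of $\Gamma$ is the integral of $\chi\eta^{-1}\kappa$. We put
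\[
\calL_p(g/\QQ)=\calL_p(g,1),\qquad\calL_p^\Sigma(g,\chi)=\calE^\Sigma(g,\chi)\,\calL_p(g,\chi).
\]

Suppose that $\Sigma$ contains the primes dividing $m$, and let $L^\Sigma$ denote an $L$-function with its Euler factors at $\Sigma$ removed. If $\psi$ is a character of $\Gamma$ of conductor $p^n$ with $n\geq2$, the interpolation formula \cite[I.14]{MTT} gives
\begin{equation}\label{eq:interpolation}
\calL_p^\Sigma(g,\chi)(\psi\langle\epsilon\rangle^{k-2})\sim e_n\,\frac{L^\Sigma(g,\theta,k-1)}{\Omega_g},\qquad
\theta=\bar\chi\bar\psi\eta\omega^{k-2},\quad e_n=\frac{(k-2)!\,p^{n(k-2)}p^{n/2}}{(2\pi i)^{k-1}}.
\end{equation}
The factor $p^{n/2}$ accounts for the Gauss sum, which has valuation $n/2$ because $n\geq2$.

\section{Modular symbols modulo \texorpdfstring{$p$}{p}}\label{sec:symbols}

In this section we prove Theorem \ref{main:B}.

\subsection{Non-Eisenstein symbols}

\begin{definition}
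A \emph{symbol of level $Q$} is a function $\Phi\colon\PP^1(\QQ)\to\FF$ such that
\[
\Phi(\gamma x)=\Phi(x)+\Phi(\gamma\infty)\qquad\text{for all }\gamma\in\Gamma_1(Q),\ x\in\PP^1(\QQ).
\]
For a prime $\ell$, put $T_\ell\Phi(x)=\Phi(\ell x)+\sum_{j=0}^{\ell-1}\Phi((x+j)/\ell)$. We call $\Phi$ \emph{non-Eisenstein} if for every $D\geq1$ there are a prime $\ell\equiv1\pmod D$ and an element $a\neq1+\ell$ of $\FF$ with $T_\ell\Phi=a\Phi$.
\end{definition}

A symbol vanishes at $\infty$, and it is invariant under every element of $\Gamma_1(Q)$ that fixes a cusp. In particular, it is invariant under $x\mapsto x+1$ and under $\smat10Q1$.

If $\Phi$ is a non-Eisenstein symbol, then so is every linear combination of the functions $\Phi(mx+t)$ with $m\in\ZZ_{\geq1}$ and $t\in\QQ$. Indeed, if $t$ has denominator $d$, then $\smat mt01$ conjugates $\Gamma_1(Qmd^2)$ into $\Gamma_1(Q)$, and the substitution $x\mapsto mx+t$ commutes with $T_\ell$ for $\ell\equiv1\pmod{md}$.

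The next lemma is well known. Its second part is a form of Ihara's lemma.

\begin{lemma}\label{lem:ihara}
A non-Eisenstein symbol $\Phi$ is zero in each of the following cases.
\begin{enumerate}[label=\rm(\arabic*)]
\item The function $\Phi$ is invariant under a principal congruence subgroup $\Gamma(D)$.
\item The function $\Phi$ is invariant under translation by $\ZZ[1/\ell]$ for some prime $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ell\equiv1\pmod D$ be a prime and let $x=a/c$ be in lowest terms. In the definition of $T_\ell$ we may take the representatives $j$ modulo $\ell$ to be multiples of $D$. The vectors $(\ell a,c)$ and $(a+jc,\ell c)$ are then congruent to $(a,c)$ modulo $D$, and they become primitive after division by $1$ or $\ell$. So all $\ell+1$ cusps are $\Gamma(D)$-equivalent to $x$, and $T_\ell\Phi=(1+\ell)\Phi$. As $\Phi$ is non-Eisenstein, $\Phi=0$.

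(2) Let $Q$ be a level of $\Phi$, and put $w=\smat10Q1$ and $n(y)=\smat1y01$. The function $\Phi$ is invariant under $w$, and under $n(y)$ for $y\in\ZZ[1/\ell]$. Hence $\Phi(x+1/Q)$ is invariant under
\[
n(y)\quad\text{and}\quad n(-1/Q)\,w\,n(y)\,w^{-1}\,n(1/Q)=\begin{pmatrix}1&0\\-Q^2y&1\end{pmatrix}\qquad(y\in\ZZ[1/\ell]).
\]
These matrices generate a subgroup of finite index in $\SL_2(\ZZ[1/\ell])$, by Vaserstein's theorem \cite{Vas} (see also \cite{Liehl}). Every subgroup of finite index contains some $\Gamma(D)$, by the congruence subgroup property \cite{Mennicke,Serre}. Now apply (1) to $\Phi(x+1/Q)$.
\end{proof}

\subsection{Cusps whose denominator is a power of \texorpdfstring{$3$}{3}}
By a \emph{progression} we mean a set $\{n_0+em:m\geq0\}$ with integers $n_0,e\geq1$. The following proposition is the main step of the article.

\begin{proposition}\label{prop:key}
Let $\Theta$ be a nonzero non-Eisenstein symbol. Suppose that $\Theta(x+3^{-s})=\zeta^{-1}\Theta(x)$ for some $s\geq1$ and some $\zeta\neq1$ in $\FF^\times$. Let $t_0$ be an integer prime to $3$, and let $\calA$ be a progression. Then there are an integer $t\equiv t_0\pmod{3^s}$ and a progression $\calA'\subseteq\calA$ such that $\Theta(t/3^n)\neq0$ for all $n\in\calA'$.
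\end{proposition}

\begin{proof}
Choose a level $Q=3^hQ'$ of $\Theta$ with $3\nmid Q'$ and $h\geq s$. After shrinking $\calA=\{n_0+em\}$, we may assume that $n_0\geq h$, that $e\geq s$ is even, and that $u=3^e$ is congruent to $1$ modulo $Q'$. For integers $b,d$ with $3\nmid b$ and $3^h\mid d$, consider the sequence
\[
S_{b,d}(m)=\Theta\Bigl(\frac{b}{du^m}\Bigr)\qquad(m\geq0).
\]

\emph{Step 1: if $j\geq1$ and $u^j\equiv1\pmod{Q'b}$, then $j$ is a period of $S_{b,d}$.} We have $du^{m+j}=du^m+Qby$ for some integer $y$. The matrix $\smat10{Qy}1$ leaves $\Theta$ invariant and sends $b/(du^m)$ to $b/(du^{m+j})$.

By Step 1, it suffices to find $t\equiv t_0\pmod{3^s}$ such that $S_{t,3^{n_0}}$ is not the zero sequence. Suppose that there is no such $t$. We will show that $\Theta=0$. Let $a,c$ be coprime integers with
\begin{equation}\label{eq:ac}
a\equiv1\pmod Q,\qquad c\equiv0\pmod Q,\qquad c\neq0.
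\end{equation}

\emph{Step 2: if $b$ is an integer satisfying}
\begin{equation}\label{eq:b}
b\equiv t_0\pmod{3^s},\qquad bc\equiv-3^{n_0}\pmod a,
\end{equation}
\emph{and $d=(bc+3^{n_0})/a$, then $S_{a,c}=S_{b,d}$.} Note first that $3^h\mid d$. Given $m\geq0$, choose $\gamma=\smat a{b'}{cu^m}{d'}\in\Gamma_1(Q)$, which is possible because $a$ is prime to $cu^m$. Then
\[
\gamma^{-1}\begin{pmatrix}b\\du^m\end{pmatrix}=\begin{pmatrix}t\\3^{n_0}u^m\end{pmatrix},\qquad t=d'b-b'du^m\equiv t_0\pmod{3^s}.
\]
The definition of a symbol gives $S_{b,d}(m)=S_{t,3^{n_0}}(m)+S_{a,c}(m)$, and the first term on the right is zero by assumption.

\emph{Step 3: the sequence $S_{a,c}$ is constant.} Let $j$ be its least period, and suppose that a prime $\ell$ divides $j$. Put $\ell^*=\ell$ if $\ell$ is odd, and $\ell^*=4$ if $\ell=2$. The solutions of \eqref{eq:b} form an invertible residue class modulo $3^sa$, so there is a solution $b_1$ prime to $3a\ell$. Choose a sign such that $\pm b_1\not\equiv1\pmod{\ell^*}$. By Dirichlet's theorem there is a prime $q\nmid2Q$ with $q\equiv\pm b_1\pmod{3^sa\ell^*}$. Then $b=\pm q$ satisfies \eqref{eq:b}, and $(q-1)/2$ is prime to $\ell$. As $u$ is a square and $u\equiv1\pmod{Q'}$, we have $u^{(q-1)/2}\equiv1\pmod{Q'b}$. By Steps 1 and 2, $j$ divides $(q-1)/2$. This is a contradiction, so $j=1$.

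\emph{Step 4: conclusion.} Put $a'=a+cu/3^s$. Since $3^s\mid u$, the integers $a',c$ are coprime and satisfy \eqref{eq:ac}, and $a'/c-a/c\in\ZZ$. Applying Step 3 to $(a',c)$ and then to $(a,c)$, we find
\[
\Theta\Bigl(\frac ac\Bigr)=\Theta\Bigl(\frac{a'}c\Bigr)=\Theta\Bigl(\frac{a'}{cu}\Bigr)=\Theta\Bigl(\frac a{cu}+\frac1{3^s}\Bigr)=\zeta^{-1}\Theta\Bigl(\frac a{cu}\Bigr)=\zeta^{-1}\Theta\Bigl(\frac ac\Bigr).
\]
Thus $\Theta(a/c)=0$. This says that $\Theta(\gamma\infty)=0$ for all $\gamma\in\Gamma_1(Q)$, so $\Theta$ is invariant under $\Gamma_1(Q)$. Lemma \ref{lem:ihara}(1) gives $\Theta=0$, contrary to the hypothesis.
\end{proof}

\subsection{The symbol of a \texorpdfstring{$p$}{p}-ordinary newform}
Let $g$ be admissible, and let $\bar\phi$ and $\bar\phi_\alpha$ be the reductions of $\phi$ and $\phi_\alpha$ modulo $\varpi$. Define
\[
\Phi_g(x)=\sum_{b\in(\ZZ/p\ZZ)^\times}\eta^{-1}(b)\,\bar\phi_\alpha(x+b/p).
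\]
This function is even, because $\phi_\alpha$ has parity $\eta(-1)$.

\begin{proposition}\label{prop:newform}
The function $\Phi_g$ is a non-Eisenstein symbol, and it is not invariant under $x\mapsto x+1/3$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\bar\phi$ is a non-Eisenstein symbol, and hence so are $\bar\phi_\alpha$ and $\Phi_g$.} For $\gamma\in\Gamma_1(pN_g)$ we have $(cz+d)^{k-2}\equiv1\pmod p$, so $\bar\phi$ is a symbol by \eqref{eq:modular}. By \eqref{eq:hecke}, $T_\ell\bar\phi=a_\ell\bar\phi$ for $\ell\equiv1\pmod{pN_g}$. Suppose that $D$ is a multiple of $pN_g$ such that $a_\ell\equiv1+\ell\pmod\varpi$ for all primes $\ell\equiv1\pmod D$. By Chebotarev's theorem, $G_{\QQ(\mu_D)}$ acts on $T(g)/\varpi$ by unipotent matrices, hence through a $p$-group. Its invariants form a nonzero $G_\QQ$-stable subspace, so it acts trivially. The image of $G_\QQ$ is then abelian, contradicting absolute irreducibility.

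\emph{Step 2: $\bar\phi\neq0$.} Otherwise $[1;x,y]\equiv0\pmod\varpi$ for all $x,y$. As $p\nmid N_g$, some $\gamma\in\Gamma_0(N_g)$ is congruent to $\smat0{-1}10$ modulo $p$, and \eqref{eq:modular} shows that also $[z^{k-2};x,y]\equiv0$. Modulo $p$, the polynomial $P(pz-t)$ is constant and $p^{k-2}P(z/p)$ is a constant multiple of $z^{k-2}$. Hence \eqref{eq:hecke} with $\ell=p$ gives $a_p[P;x,\infty]\equiv0$ for all $P$ and $x$. Since $a_p$ is a unit, this contradicts the choice of $\Omega_g$.

\emph{Step 3: $\Phi_g$ does not have period $1/3$.} Suppose that it does. The ring $\FF[\tau]/(\tau-1)^p$ acts on functions of period $1$, with $\tau$ acting as translation by $1/p$, and $\Phi_g=\beta\bar\phi_\alpha$ for a nonzero element $\beta$ of this ring. Every nonzero element divides $(\tau-1)^{p-1}=1+\tau+\dots+\tau^{p-1}$. By \eqref{eq:Up}, the function $\bar\phi_\alpha(px)$ therefore has period $1/3$. So $\bar\phi_\alpha$ has the periods $p/3$ and $1$, and hence the period $1/3$. Now \eqref{eq:T3} becomes
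\[
3\bar\phi_\alpha(x)=a_3\bar\phi_\alpha(3x)-\mathbf1_g(3)3^{k-2}\bar\phi_\alpha(9x).
\]
By induction, $\bar\phi_\alpha$ has period $3^{-j}$ for every $j$, so it vanishes by Lemma \ref{lem:ihara}(2). This means that $\bar\phi(x)=\alpha^{-1}p^{k-2}\bar\phi(px)$. Then $\bar\phi$ has period $p^{-j}$ for every $j$, and it vanishes by the same lemma. This contradicts Step 2.
\end{proof}

\subsection{Simultaneous nonvanishing}

\begin{proof}[Proof of Theorem \ref{main:B}]
Let $3^s$ be the exact power of $3$ dividing $\#\FF^\times$. We have $s\geq1$ because $\mu_3\subset\calO$. For each $g$ in the given set and each $\zeta\in\mu_{3^s}(\FF)$, put
\[
\Theta_{g,\zeta}(x)=\sum_{j\bmod3^s}\zeta^j\,\Phi_g(x+j/3^s).
\]
This is a non-Eisenstein symbol, and $\Theta_{g,\zeta}(x+3^{-s})=\zeta^{-1}\Theta_{g,\zeta}(x)$. We have $3^s\Phi_g=\sum_\zeta\Theta_{g,\zeta}$, and the terms with $\zeta$ of order less than $3^s$ have period $1/3$. By Proposition \ref{prop:newform}, there is a $\zeta_g$ of exact order $3^s$ such that $\Theta_g:=\Theta_{g,\zeta_g}$ is nonzero.

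Start with the progression of all $n\geq2s$, and apply Proposition \ref{prop:key} successively to the finitely many pairs $(\Theta_g,t_0)$ with $t_0\in(\ZZ/3^s\ZZ)^\times$. We obtain a progression $\calA$ such that, for every $n\in\calA$ and every $g$, each invertible class modulo $3^s$ contains an integer $t$ with $\Theta_g(t/3^n)\neq0$.

Fix $n\in\calA$, a form $g$, and an even character $\chi$ of conductor $3^n$. It suffices to show that the value of $\calL_p(g,\chi)$ at the trivial character is a unit. Write the invertible classes modulo $3^np$ as $ap+b3^n$. We see that this value reduces to $\alpha^{-1}\chi(p)\eta^{-1}(3^n)B$, where
\[
B=\sum_{a\in(\ZZ/3^n\ZZ)^\times}\chi(a)\,\Phi_g(a/3^n)
\]
and $\chi$ now takes values in the residue field $\FF'=\FF(\mu_{3^{n-1}})$ of $\calO[\chi]$.

The group $(\ZZ/3^n\ZZ)^\times/\{\pm1\}$ is cyclic of order $3^{n-1}$. The character $\chi$ is faithful on it, and remains so after reduction because $p\neq3$. Hence $\chi(y)\in\FF$ exactly when $y\equiv\pm1\pmod{3^{n-s}}$. For any other $y$, some automorphism of $\FF'/\FF$ multiplies $\chi(y)$ by a primitive cube root of unity, and so $\Tr_{\FF'/\FF}\chi(y)=0$. Moreover, $\chi(1+3^{n-s})$ has exact order $3^s$. By the choice of $\calA$, there is therefore an integer $t$ prime to $3$ with
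\[
\chi(1+3^{n-s})=\zeta_g^{\,t}\qquad\text{and}\qquad\Theta_g(t/3^n)\neq0.
\]
Since $n\geq2s$, we have $\chi(t+j3^{n-s})=\chi(t)\zeta_g^{\,j}$ for all $j$. Only the terms with $a=\pm(t+j3^{n-s})$ contribute to the trace of $\chi(t)^{-1}B$. As $\chi$ and $\Phi_g$ are even,
\[
\Tr_{\FF'/\FF}\bigl(\chi(t)^{-1}B\bigr)=2\,[\FF':\FF]\,\Theta_g(t/3^n).
\]
The degree $[\FF':\FF]$ is a power of $3$ and $p\geq5$, so the right-hand side is nonzero. Hence $B\neq0$.
\end{proof}

\section{Application to the Iwasawa main conjecture}\label{sec:application}

We return to the admissible form $f$ of Theorem \ref{main:A}.

\subsection{The divisibilities of Kato and Wan}

\begin{theorem}[Kato {\cite[Theorem 17.4]{Kato}}]\label{thm:Kato}
Let $g$ be admissible. Then $X(g)$ is a torsion $\Lambda$-module, and $\chari_\Lambda X(g)$ divides $\calL_p(g/\QQ)$ in $\Lambda[1/\varpi]$. If $T(g)$ satisfies \eqref{eq:im}, then the divisibility holds in $\Lambda$.
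\end{theorem}

For the formulation with canonical periods, and with \eqref{eq:im} in place of Kato's condition that the image contain $\SL_2(\ZZ_p)$, see \cite[Section 3]{SU} and \cite[Section 2.5]{Skinner}.

\subsubsection{The auxiliary fields}

\begin{lemma}\label{lem:irr}
If \eqref{eq:irr} fails, then \eqref{eq:im} fails, $p\equiv3\pmod4$, $k\equiv\frac{p+1}2\pmod{p-1}$, and $\barT\otimes\overline{\FF}$ is induced from $\QQ(\sqrt{-p})$.
\end{lemma}

\begin{proof}
By Clifford's theorem, the restriction of $\barT\otimes\overline{\FF}$ to $G_{\QQ(\mu_p)}$ is a sum of two characters. An element $\sigma$ as in \eqref{eq:im} has determinant $1$ and would act on $\barT$ as a nontrivial unipotent matrix, so it cannot exist. The two characters are distinct, since $\QQ(\mu_p)/\QQ$ is cyclic and the image of $G_\QQ$ is not abelian. Hence $\barT\otimes\overline{\FF}$ is induced from the quadratic subfield of $\QQ(\mu_p)$, and is isomorphic to its twist by $\omega^{(p-1)/2}$. Inertia at $p$ acts with the characters $1$ and $\omega^{k-1}$, so $k-1\equiv\frac{p-1}2\pmod{p-1}$. As $k$ is even, $p\equiv3\pmod4$.
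\end{proof}

Assume \eqref{eq:irr} from now on. We choose the fields as in \cite[Section 5.2]{BCS}. By Dirichlet's theorem there is a prime $q_1\equiv1\pmod4$, not dividing $pN$, such that in $F=\QQ(\sqrt{q_1})$ the prime $p$ and the primes $\ell\mid N$ with $\ell\equiv-1\pmod p$ are inert, while the other primes dividing $N$ split. Choose a prime $q_2\equiv-1\pmod{24pNq_1}$, and put
\[
K=\QQ(\sqrt{-q_2}),\qquad M=FK,\qquad\Sigma=\{\ell:\ell\mid6pNq_1q_2\}.
\]

Every quadratic subfield of $M$ is ramified at $q_1$ or $q_2$. So $M$ is linearly disjoint from the field cut out by $T$ and $\mu_{p^\infty}$. For each character $\delta$ of $\Gal(M/\QQ)$, the twist $f^\delta$ is admissible. If $T$ satisfies \eqref{eq:im}, then we can choose $\sigma$ trivial on $M$, so every $T(f^\delta)$ satisfies \eqref{eq:im}.

The hypotheses of \cite[Theorem 3]{Wan} for the base change $f_F$ and the extension $M/F$ are as follows (compare \cite[Section 3]{BCS}), and they all hold.
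\begin{itemize}
\item The prime $p\geq5$ is unramified in $F$, and $f_F$ is ordinary, of even parallel weight and trivial character.
\item The primes of $F$ above $p$ and above the discriminant $q_1$ split in $M$. The field $M$ is not contained in the narrow Hilbert class field of $F$, since $M/F$ is ramified above $q_2$.
\item The primes dividing the level split in $M/F$, and $[F:\QQ]$ is even. So the conditions on the inert part of the level, and those for fields of odd degree, are empty.
\item $\barT$ is absolutely irreducible over $M$ and over $F(\mu_p)$, by linear disjointness. Also $[F(\mu_p):F]=p-1$, which excludes the exceptional case for $p=5$.
\item $\barT$ is distinguished above $p$, since $\omega^{k-1}$ is nontrivial on inertia.
\item $\barT$ is not locally absolutely irreducible at any prime of $F$ of norm $\equiv-1\pmod p$. Indeed, no such prime divides $N$, by the choice of $F$.
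\item $\barT|_{G_F}$ has a minimal modular lifting. For this choice of $F$, the base change of a minimal modular lifting over $\QQ$ is one; see the proof of \cite[Theorem 103]{Wan}.
\end{itemize}
The last four conditions also ensure that the relevant local Hecke algebra is Gorenstein \cite[Theorem 8]{Wan}.

\subsubsection{Wan's theorems}
Let $\II$ be the normal coefficient ring of the parallel-weight Hida family through $f_F$. Let $\Gamma_M\simeq\ZZ_p^3$ be the Galois group of the compositum of the cyclotomic and anticyclotomic towers of $M$, and put $R=\II[\![\Gamma_M]\!]$. The family and the tautological character of $\Gamma_M$ define a cofree $R$-module $\bfA$ of corank two with an action of $G_{M,\Sigma}$. At each $w\mid p$ it has an ordinary quotient $\bfA^-_w$, which is cofree of corank one. Define $\Sel^\Sigma(M,\bfA)$ as in \eqref{eq:selmer}. Its dual $\bfX$ is a finitely generated $R$-module.

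Specializing to $f_F$ and to the cyclotomic variable gives a surjection $\pi\colon R\to\Lambda$, whose kernel we call $\fra$. We take the central branch and choose the variable on $\Gamma_M$ so that
\[
\bfA[\fra]=A_f,\qquad\bfA^-_w[\fra]=A_f^-.
\]

\begin{theorem}[Wan]\label{thm:Wan}
With the notation above, the following hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item \textup{(\cite[Theorem 82(ii)]{Wan})} There is a number $\Omega_F\in\CC^\times$, the canonical period of $f_F$, with the following property. For every even Dirichlet character $\chi$ of $3$-power conductor, including $\chi=1$, there is an element $\bfL_\chi\in R\otimes_\calO\calO[\chi]$ whose image $\calW_\chi=\pi(\bfL_\chi)\in\calO[\chi][\![\Gamma]\!]$ satisfies
\[
\calW_\chi(\psi\langle\epsilon\rangle^{k-2})\sim e_n^4\,\frac{L^\Sigma(f_F/M,\theta\circ\mathrm N_{M/\QQ},k-1)}{\Omega_F}
\]
for all $\psi$ of sufficiently large conductor $p^n$. Here $\theta$ and $e_n$ are as in \eqref{eq:interpolation}.
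\item \textup{(\cite[Theorem 3]{Wan})} We have $\chari_R\bfX\subseteq(\bfL_1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Following \cite[Section 12]{SU}, Wan attaches a Rankin--Selberg $p$-adic $L$-function to each finite-order Hecke character $\xi$ of $M$ unramified outside $\Sigma$. In the Gorenstein case it is made integral by the congruence number of the family, so the period does not depend on $\xi$. Part (1) is the case where $\xi$ is a Dirichlet character composed with the norm. We have dropped the $p$-adic units from his formula: the power of the conductor contributes $p^{4n(k-2)}$, and the Gauss sum contributes $p^{2n}$. The articles \cite{BCS,Xu} use Theorem \ref{thm:Wan} with $\chi=1$. The case $\chi\neq1$ of part (1) is the only further result that we take from \cite{Wan}.
\end{remark}

\subsection{Descent to the cyclotomic line}
The next lemma is the usual specialization argument with Fitting ideals, as in \cite[Section 3]{SU}.

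\begin{lemma}\label{lem:descent}
The element $\calW_1$ divides $\prod_\delta\chari_\Lambda X^\Sigma(f^\delta)$ in $\Lambda$. In particular, $\calW_1\neq0$.
\end{lemma}

\begin{proof}
Write $A=A_f$. Since $\barT$ is irreducible over $M$, no subquotient of a power of $\bfA$ has nonzero $G_{M,\Sigma}$-invariants. Generators of $\fra$ embed $\bfA/A$ in some $\bfA^m$, and both $A\to\bfA$ and $\bfA/A\to\bfA^m$ are then injective on $\rmH^1$. It follows that $\rmH^1(G_{M,\Sigma},A)=\rmH^1(G_{M,\Sigma},\bfA)[\fra]$. Therefore
\[
Z:=\Sel^\Sigma(M,\bfA)[\fra]\big/\Sel^\Sigma(M,A)\hookrightarrow\bigoplus_{w\mid p}J_w^{G_{M_w}},\qquad J_w=\ker\bigl(\rmH^1(I_w,A^-)\to\rmH^1(I_w,\bfA_w^-)\bigr).
\]
The $\Lambda$-module $J_w$ is a quotient of $(\bfA_w^-/A^-)^{I_w}$, and $G_{M_w}$ acts on $\bfA^-_w$ by scalars in $R$. So $G_{M_w}$ acts on $J_w$ by the same $\Lambda$-valued character as on $A^-$. An element of inertia with cyclotomic character $1+p$ acts by a topological generator $\gamma_0$ of $\Gamma$. A Frobenius element fixing $\mu_{p^\infty}$ acts by $\alpha^2$, as $[M_w:\QQ_p]=2$. We have $\alpha^2\neq1$, because $\alpha$ has complex absolute value $p^{(k-1)/2}$. Thus $Z$ is cofinitely generated over the finite ring $\Lambda/(\gamma_0-1,\alpha^2-1)$, and so it is finite.

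Since $M/\QQ$ is unramified at $p$ and has degree prime to $p$, restriction identifies $\Sel^\Sigma(M,A)$ with $\bigoplus_\delta\Sel^\Sigma(\QQ,A_{f^\delta})$. Hence $\bfX/\fra\bfX$ is pseudo-isomorphic to $\bigoplus_\delta X^\Sigma(f^\delta)$, which is torsion by Theorem \ref{thm:Kato}. Theorem \ref{thm:Wan}(2) gives $\Fitt_R\bfX\subseteq\chari_R\bfX\subseteq(\bfL_1)$. Applying $\pi$, we get $\Fitt_\Lambda(\bfX/\fra\bfX)\subseteq(\calW_1)$. The lemma follows, because the Fitting ideal and the characteristic ideal of a torsion $\Lambda$-module agree at every prime of height one.
\end{proof}

\subsection{Comparison of periods}
Put
\[
C=\frac{\prod_\delta\Omega_{f^\delta}}{\Omega_F},\qquad\Pi_\chi=\prod_\delta\calL_p^\Sigma(f^\delta,\chi).
\]

\begin{proposition}\label{prop:periods}
We have $v(C)\geq0$. Moreover $\Pi_1\neq0$, and
\[
\mu(\calW_1)=\mu(\Pi_1)+v(C),\qquad\lambda(\calW_1)=\lambda(\Pi_1).
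\]
\end{proposition}

\begin{proof}
We have $L^\Sigma(f_F/M,\theta\circ\mathrm N_{M/\QQ},s)=\prod_\delta L^\Sigma(f^\delta,\theta,s)$. So \eqref{eq:interpolation} and Theorem \ref{thm:Wan}(1) give
\[
\calW_\chi(\psi\langle\epsilon\rangle^{k-2})\sim C\cdot\Pi_\chi(\psi\langle\epsilon\rangle^{k-2})
\]
for every even $\chi$ of $3$-power conductor and all but finitely many $\psi$. In particular, $\calW_\chi\neq0$ if and only if $\Pi_\chi\neq0$. In that case \eqref{eq:mulambda} shows that
\[
\mu(\calW_\chi)=\mu(\Pi_\chi)+v(C),\qquad\lambda(\calW_\chi)=\lambda(\Pi_\chi).
\]
By Lemma \ref{lem:descent} this applies to $\chi=1$.

Now apply Theorem \ref{main:B} to the four forms $f^\delta$. It gives a $\chi$ for which every $\calL_p(f^\delta,\chi)$ is a unit. The Euler factors have $\mu$-invariant zero, so $\mu(\Pi_\chi)=0$. Hence $v(C)=\mu(\calW_\chi)$, which is nonnegative because $\calW_\chi$ is integral.
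\end{proof}

\subsection{The cyclotomic main conjecture}

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:irr}. Then each $\calL_p(f^\delta/\QQ)$ is nonzero, $v(C)\geq0$, and
\[
\sum_\delta\lambda\bigl(\calL_p(f^\delta/\QQ)\bigr)\leq\sum_\delta\lambda\bigl(X(f^\delta)\bigr),\qquad
v(C)+\sum_\delta\mu\bigl(\calL_p(f^\delta/\QQ)\bigr)\leq\sum_\delta\mu\bigl(X(f^\delta)\bigr).
\]
\end{proposition}

\begin{proof}
Put $\calE=\prod_\delta\calE^\Sigma(f^\delta,1)$, so that $\Pi_1=\calE\prod_\delta\calL_p(f^\delta/\QQ)$. By Lemma \ref{lem:descent} and \eqref{eq:imprimitive}, $\calW_1$ divides $\calE\prod_\delta\chari_\Lambda X(f^\delta)$. Take $\lambda$- and $\mu$-invariants, apply Proposition \ref{prop:periods}, and cancel the contribution of $\calE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:A}]
Part (1) is contained in Theorem \ref{thm:Kato}, which does not require \eqref{eq:irr}.

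Assume \eqref{eq:irr}. By Theorem \ref{thm:Kato}, $\lambda(X(f^\delta))\leq\lambda(\calL_p(f^\delta/\QQ))$ for each $\delta$, and Proposition \ref{prop:lower} forces all four inequalities to be equalities. Thus $\chari_\Lambda X(f)$ divides $\calL_p(f/\QQ)$ in $\Lambda[1/\varpi]$ and has the same $\lambda$-invariant. This proves (2).

Assume \eqref{eq:im}. Then \eqref{eq:irr} holds by Lemma \ref{lem:irr}, so (2) applies. Every $T(f^\delta)$ satisfies \eqref{eq:im}, so Theorem \ref{thm:Kato} gives $\mu(X(f^\delta))\leq\mu(\calL_p(f^\delta/\QQ))$ for each $\delta$. By Proposition \ref{prop:lower}, these are equalities and $v(C)=0$. The equality for $\delta=1$, together with (2), proves (3).
\end{proof}

\begin{thebibliography}{BSTW24}

\bibitem[AS86]{AS} A.~Ash and G.~Stevens, \emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. \textbf{53} (1986), 849--868.

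\bibitem[BCS25]{BCS} A.~Burungale, F.~Castella and C.~Skinner, \emph{Base change and Iwasawa main conjectures for $\mathrm{GL}_2$}, Int. Math. Res. Not. (2025); arXiv:2405.00270.

\bibitem[BSTW24]{BSTW} A.~Burungale, C.~Skinner, Y.~Tian and X.~Wan, \emph{Zeta elements for elliptic curves and applications}, arXiv:2409.01350.

\bibitem[GV00]{GV} R.~Greenberg and V.~Vatsal, \emph{On the Iwasawa invariants of elliptic curves}, Invent. Math. \textbf{142} (2000), 17--63.

\bibitem[Hsi14]{Hsieh} M.-L.~Hsieh, \emph{Special values of anticyclotomic Rankin--Selberg $L$-functions}, Doc. Math. \textbf{19} (2014), 709--767.

\bibitem[Kat04]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[KS]{KS} M.~Kim and H.-S.~Sun, \emph{Modular symbols and modular $L$-values with cyclotomic twists}, preprint.

\bibitem[KLZ17]{KLZ} G.~Kings, D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017), 1--122.

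\bibitem[Lie81]{Liehl} B.~Liehl, \emph{On the group $\mathrm{SL}_2$ over orders of arithmetic type}, J. Reine Angew. Math. \textbf{323} (1981), 153--171.

\bibitem[MTT86]{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986), 1--48.

\bibitem[Men67]{Mennicke} J.~Mennicke, \emph{On Ihara's modular group}, Invent. Math. \textbf{4} (1967), 202--228.

\bibitem[Ser70]{Serre} J.-P.~Serre, \emph{Le probl\`eme des groupes de congruence pour $\mathrm{SL}_2$}, Ann. of Math. (2) \textbf{92} (1970), 489--527.

\bibitem[Ski16]{Skinner} C.~Skinner, \emph{Multiplicative reduction and the cyclotomic main conjecture for $\mathrm{GL}_2$}, Pacific J. Math. \textbf{283} (2016), 171--200.

\bibitem[SU14]{SU} C.~Skinner and E.~Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. \textbf{195} (2014), 1--277.

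\bibitem[TU22]{TU} J.~Tilouine and E.~Urban, \emph{Integral period relations and congruences}, Algebra Number Theory \textbf{16} (2022); arXiv:1811.11166.

\bibitem[Vas72]{Vas} L.~N.~Vaserstein, \emph{On the group $\mathrm{SL}_2$ over Dedekind rings of arithmetic type}, Mat. Sb. \textbf{89} (1972), 313--322.

\bibitem[Wan15]{Wan} X.~Wan, \emph{The Iwasawa main conjecture for Hilbert modular forms}, Forum Math. Sigma \textbf{3} (2015), e18.

\bibitem[Was78]{Was} L.~C.~Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\mathbb{Z}_p$-extension}, Invent. Math. \textbf{49} (1978), 87--97.

\bibitem[Xu26a]{Xu} R.~Xu, \emph{Zeta elements for $p$-ordinary modular forms over imaginary quadratic fields and applications}, arXiv:2609.38558.

\bibitem[Xu26b]{Xu2} R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.

\end{thebibliography}

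\end{document}
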